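\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cm}{\mathcal C}

\begin{document}

\title[Localized criteria for NSE and MHD]{Spatially localized regularity criteria for the 3D Navier-Stokes and MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low mode regularity criterion of Cheskidov and Dai involves time integrals of $\|\Delta_q(\nabla\times u)\|_{L^\infty(\R^3)}$. We show that the supremum over $\R^3$ inside the integral is not needed. For the Navier-Stokes equations it suffices to integrate $|\Delta_q(\nabla\times u)|$ along individual particle paths. For the MHD equations, a point $(x_0,T)$ is regular once the $q$-th shell of the velocity is controlled in a ball of radius $2^{-\theta q}$ around $x_0$ during the last $2^{-4\theta q}$ units of time, where $\theta<2/5$. In the MHD case we also extend the range of the Lebesgue exponent in the criterion from $r<6$ to all $r<\infty$, and to $r=\infty$ with a logarithmic loss.

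\bigskip

CLASSIFICATION CODE: 76D03, 76W05, 35Q35.
\end{abstract}

\maketitle

\section{Introduction}

We consider the incompressible magneto-hydrodynamics (MHD) system in $\R^3$,
\begin{equation}\label{MHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla \pi&=\nu\Delta u,\\
b_t+u\cdot\nabla b-b\cdot\nabla u&=\mu\Delta b,\\
\nabla \cdot u=\nabla \cdot b&=0,
\end{split}
\end{equation}
with initial data of finite energy. The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $\pi$. The coefficients $\nu,\mu$ are positive, and we write $m=\min\{\nu,\mu\}$. The case $b\equiv0$, in which we take $m=\nu$, gives the Navier-Stokes equations (NSE). Throughout, $\omega=\nabla\times u$, $\lambda_q=2^q$, and $u_q=\Delta_qu$, $\omega_q=\Delta_q\omega$ are Littlewood-Paley shells.

By the theorem of Beale, Kato and Majda (BKM) \cite{BKM}, a smooth solution of the Euler equations or the NSE continues past $T$ if $\int_0^T\|\omega\|_\infty\,dt<\infty$. Planchon \cite{P} moved the supremum over frequencies outside the time integral, at the price of a smallness condition:
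\begin{equation}\label{Planchon}
\lim_{\varepsilon\to0}\sup_q\int_{T-\varepsilon}^T\|\omega_q\|_\infty\,dt<c.
\end{equation}
For the NSE, Cheskidov and Shvydkoy \cite{CS} found that only the modes below a time-dependent dissipation wavenumber matter. For the MHD system, criteria involving the velocity alone go back to He and Xin \cite{HX} and Zhou \cite{Zh}. Chen, Miao and Zhang proved that \eqref{Planchon} is such a criterion \cite{CMZ}, and they treated the Prodi-Serrin scale of Besov spaces in \cite{CMZ08}.

Cheskidov and Dai \cite{CD} combined these ideas. Let
\begin{equation}\label{wave}
Q_r(t)=\min\big\{q\in\mathbb N:\ \lambda_p^{-1+\frac3r}\|u_p(t)\|_r<c_rm\ \text{ for all }p>q\big\},
\end{equation}
where $c_r$ is a small constant. They proved that a solution which is regular on $(0,T)$ is regular on $(0,T]$ if
\begin{equation}\label{CD}
\limsup_{q\to\infty}\int_{T/2}^T1_{q\le Q_r(t)}\|\omega_q\|_\infty\,dt\le c_r.
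\end{equation}
Here $2\le r<6$ for the MHD system, and $2\le r\le\infty$ for the NSE.

Other frequency localized criteria for the NSE are due to Bradshaw and Gruji\'c \cite{BG} and to Luo \cite{Luo}. Luo's condition is the smallness of the integral of $\|\nabla u_{\le q}\|_\infty$ over $(T-c\lambda_q^{-2},T)$. All these conditions involve, at each time, a norm over the whole space. Thus intense events occurring in different places are added together. Local criteria are known without frequency localization: see \cite{KK,WZ} for $\varepsilon$-regularity theorems for \eqref{MHD} in terms of Lebesgue norms of the velocity, and \cite{CW} for a local BKM criterion for the Euler equations.

In this paper we localize \eqref{CD} in space and remove the restriction $r<6$. We call $(x_0,T)$ a \emph{regular point} if $(u,b)$ is bounded on $B\times(T/2,T)$ for some ball $B$ centered at $x_0$. Given $x_0\in\R^3$, $0<\theta<\frac25$, $2\le r\le\infty$ and $c>0$, we set for $q\ge1$
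\[
B_q=B(x_0,\lambda_q^{-\theta}),
\]
and we define the set of times at which the shell $q$ is active near $(x_0,T)$ by
\begin{equation}\label{active}
\mathcal A_q=\Big\{t\in(\tfrac T2,T):\ T-t<\lambda_q^{-4\theta},\ \ \lambda_q^{-1+\frac3r}\|u_q(t)\|_{L^r(B_q)}\ge\frac{cm}{\sqrt{\min\{r,q\}}}\Big\}.
\end{equation}
Our first main result concerns the full system.

\begin{Theorem}\label{thm}
For each $0<\theta<\frac25$ there is a constant $c>0$, depending only on $\theta$, with the following property. Suppose that a weak solution $(u,b)$ of \eqref{MHD} on $[0,T]$ is regular on $(0,T)$. If $x_0\in\R^3$ and, for some $2\le r\le\infty$,
\begin{equation}\label{criterion}
\liminf_{N\to\infty}\frac1N\sum_{q=1}^N\int_{\mathcal A_q}\|\omega_q\|_{L^\infty(B_q)}\,dt<c,
\end{equation}
then $(x_0,T)$ is a regular point. If this hypothesis holds at every $x_0\in\R^3$, then $(u,b)$ is regular on $(0,T]$.
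\end{Theorem}

For the NSE the ball can be replaced by a single fluid particle. Let $X(a,t)$ be the flow of $u$, that is, $\partial_tX=u(X,t)$ and $X(a,T/2)=a$.

\begin{Theorem}\label{thm:NSE}
There is an absolute constant $c_0>0$ with the following property. Suppose that a weak solution $u$ of the NSE on $[0,T]$ is regular on $(0,T)$. Let $\mathcal O\subset\R^3$ be open, and let
\[
A_q=\{(x,t)\in\mathcal O\times(T/2,T):\ |\omega_q(x,t)|\ge c_0\nu\lambda_q^2\}.
\]
If
\begin{equation}\label{criterionNSE}
\limsup_{q\to\infty}\ \sup_{a\in\R^3}\int_{T/2}^T\big(1_{A_q}|\omega_q|\big)(X(a,t),t)\,dt<c_0,
\end{equation}
then all points of $\mathcal O\times\{T\}$ are regular. If moreover $\mathcal O=\R^3$, then $u$ is regular on $(0,T]$.
\end{Theorem}

If $c_r$ is a small multiple of $c_0$, then by Bernstein's inequality $(x,t)\in A_q$ forces $q\le Q_r(t)$. So \eqref{CD} implies \eqref{criterionNSE} for every $2\le r\le\infty$. Further consequences are collected in the next theorem, where $\theta$, $c$ and $c_0$ are as above.

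\begin{Theorem}\label{thm:compare}
A weak solution of \eqref{MHD} on $[0,T]$ which is regular on $(0,T)$ is regular on $(0,T]$ in each of the following cases.
\begin{enumerate}
\item Condition \eqref{CD} holds for some $2\le r<\infty$, with $c_r=c/\sqrt r$ in \eqref{wave} and \eqref{CD}.
\item $\displaystyle\limsup_{q\to\infty}\int_{T-\lambda_q^{-4\theta}}^T\|\omega_q\|_{L^\infty(B(x_0,\lambda_q^{-\theta}))}\,dt<c$ for each $x_0\in\R^3$.
\item $\displaystyle\limsup_{q\to\infty}\ \sup_{T/2<t<T}\sqrt q\,\lambda_q^{-1}\|u_q(t)\|_\infty<cm$.
\item $b\equiv0$ and $\displaystyle\lim_{\varepsilon\to0}\sup_{a\in\R^3}\int_{T-\varepsilon}^T|\omega(X(a,t),t)|\,dt<c_0$.
\end{enumerate}
\end{Theorem}

Case (1) extends the theorem of \cite{CD} to all finite $r$. Case (4) is a BKM criterion in which the supremum over particles is taken after the time integral.

\begin{Remark}
Both main criteria characterize regular points. If $(x_0,T)$ is regular, then $|u_q|+\lambda_q^{-1}|\omega_q|$ is bounded near $x_0$, uniformly in $q$ and $t\in(T/2,T)$. For large $q$ it follows that $\mathcal A_q$ is empty when $r\ge3$, and that $A_q$ is empty when $\mathcal O$ is a small ball around $x_0$.
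\end{Remark}

\begin{Remark}
We have not been able to treat $r=\infty$ for the MHD system with a threshold independent of $q$. This would settle the question, raised in \cite{CMZ08}, whether $u\in C([0,T];B^{-1}_{\infty,\infty})$ implies regularity. The square root in \eqref{active} is needed only in \eqref{square}. We also do not know whether Theorem \ref{thm:NSE} has an MHD version involving the velocity alone.
\end{Remark}

In the proof of Theorem \ref{thm}, the $H^s$ estimate of \cite{CD} is replaced by an estimate for the largest of a family of weighted energies of high modes. Without weights, such energies were used for the NSE in \cite{Luo}, and a supremum over shells was used for \eqref{MHD} in \cite{CMZ08}. The way in which Gr\"onwall's inequality is closed comes from \cite{P,CD}. For Theorem \ref{thm:NSE} we select a point and a time at which a subcritical norm reaches a new maximum, as in blow-up arguments (see \cite{KNSS}, and the escape times in \cite{BG}). We then work in a frame moving with the fluid, as in \cite{V}. Pointwise lower bounds for $u_q$ are also central in \cite{Tao}.

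Section \ref{sec:pre} contains the notation and some weighted estimates. The three theorems are proved in Section \ref{sec:reg}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Given $0<\theta<\frac25$, we fix $\gamma$, $\alpha$ and $L$ such that
\begin{equation}\label{param}
\tfrac54<\gamma<2,\qquad \gamma\theta<\alpha<\tfrac12,\qquad L\ge16,\qquad L(\alpha-\gamma\theta)\ge2.
\end{equation}
The constants implicit in $\lesssim$ and $\sim$ depend at most on $\theta$. In the arguments concerning only the NSE they are absolute. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and
\[
U=(u,b),\qquad E=\sup_{0\le t\le T}\|U(t)\|_2.
\]
The letter $K$ denotes a possibly tensor-valued Schwartz function from a fixed finite family, which may change from one occurrence to the next. We put $K_p(x)=\lambda_p^3K(\lambda_px)$.

\subsection{Littlewood-Paley decomposition}
We use the decomposition of \cite{CD}; see \cite{BCD} for background. Fix a smooth radial function $\chi\geq 0$ equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge1$. Let $S_q$ be the Fourier multiplier with symbol $\chi(\xi/\lambda_{q+1})$ for $q\ge-1$, and let $S_q=0$ for $q\le-2$. We set
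\[
\Delta_q=S_q-S_{q-1},\qquad u_{\le q}=S_qu,\qquad u_{>q}=u-S_qu.
\]
For $p\ge0$ the symbol of $\Delta_p$ is supported in $\frac34\lambda_p\le|\xi|\le2\lambda_p$. Hence, for any $g$ and any divergence free $u$,
\begin{equation}\label{BS}
\lambda_p\Delta_pg=K_p*\nabla g,\qquad \lambda_pu_p=K_p*\omega_p,\qquad\nabla u_p=K_p*\omega_p.
\end{equation}

A weight $\rho>0$ is called \emph{$p$-admissible} if $\rho(x)\le(1+\lambda_p|x-y|)^L\rho(y)$ for all $x,y$. Bernstein's inequality holds with such weights.

\begin{Lemma}\label{le:bern}
If $\rho$ is $p$-admissible and $1\le s\le s'\le\infty$, then
\[
\|\rho\,(K_p*g)\|_{s'}\lesssim\lambda_p^{3(\frac1s-\frac1{s'})}\|\rho g\|_s.
\]
\end{Lemma}

\begin{proof}
The function $\rho|K_p*g|$ is bounded by the convolution of $\rho|g|$ with $(1+\lambda_p|\cdot|)^L|K_p|$. Apply Young's inequality.
\end{proof}

For the rest of this subsection fix $q\ge0$ and write $\lambda=\lambda_q$, $S=S_q$. We will use the local average
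\[
\av g=(\zeta*|g|^2)^{1/2},\qquad\zeta(x)=\lambda^3(1+\lambda|x|)^{-2L-4}.
\]

\begin{Lemma}\label{le:av}
The following statements hold.
\begin{enumerate}[(a)]
\item $\av g(y)\le(1+\lambda|x-y|)^{L+2}\av g(x)$.
\item $|K_q*(gh)|\lesssim\av g\av h$. If $\hat g$ is supported in $|\xi|\le4\lambda$, then $|g|+\lambda^{-1}|\nabla g|\lesssim\av g$.
\item $\|\rho\av g\|_2+\lambda^{-3/2}\|\rho\av g\|_\infty\lesssim\|\rho g\|_2$ for $q$-admissible $\rho$.
\item If $F\ge0$ and $F(x)\sim F(y)$ for $|x-y|\le\lambda^{-1}$, then $\int F|g||h|\,dx\lesssim\int F\av g\av h\,dx$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from $\zeta(y-z)\le(1+\lambda|x-y|)^{2L+4}\zeta(x-z)$. For (b), use $|K_q|\lesssim\zeta$ and the Cauchy-Schwarz inequality, and note that under the support condition both $g$ and $\lambda^{-1}\nabla g$ have the form $K_q*g$. Part (c) follows from $\rho(x)^2\zeta(x-y)\le\lambda^3(1+\lambda|x-y|)^{-4}\rho(y)^2$. For (d), use $F\lesssim\zeta*F$, Fubini's theorem and the Cauchy-Schwarz inequality.
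\end{proof}

For a vector field $V$ we write
\begin{equation}\label{Gamma}
\bar V=SV,\qquad V^h=V-SV,\qquad\Gamma_V=\av{\nabla\bar V}+\lambda\av{V^h}.
\end{equation}
The map $V\mapsto\Gamma_V$ is sublinear. We introduce the commutator
\[
\Cm(V,W)=V\cdot\nabla SW-S(V\cdot\nabla W),
\]
so that $(V\cdot\nabla W)^h=V\cdot\nabla W^h+\Cm(V,W)$.

\begin{Lemma}\label{le:comm}
If $V,W\in H^3$ and $\nabla\cdot V=0$, then
\begin{align*}
|\Cm(V,W)|&\lesssim(|V^h|+\lambda^{-1}\Gamma_V)\Gamma_W,\\
|\nabla\Cm(V,W)|&\lesssim(|\nabla V^h|+\lambda|V^h|+\Gamma_V)\Gamma_W.
\end{align*}
\end{Lemma}

\begin{proof}
Write $\Cm(V,W)=V^h\cdot\nabla\bar W+R$, where $R=\bar V\cdot\nabla\bar W-S(V\cdot\nabla W)$. The first term obeys both bounds by Lemma \ref{le:av}(b). Let $k$ be the kernel of $S$. As in \cite{CET}, the condition $\nabla\cdot V=0$ gives
\[
R(x)=-\int\big[\nabla k(x-y)\cdot(V(y)-\bar V(x))\big](W(y)-\bar W(x))\,dy.
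\]
By Lemma \ref{le:av}(a),(b),
\[
|V(y)-\bar V(x)|\lesssim|V^h(y)|+\lambda^{-1}(1+\lambda|x-y|)^{L+3}\av{\nabla\bar V}(x),
\]
and likewise for $W$. The Cauchy-Schwarz inequality yields $|R|\lesssim\lambda^{-1}\Gamma_V\Gamma_W$. Since $\hat R$ is supported in $|\xi|\le4\lambda$, we have $\nabla R=\lambda K_q*R$. Thus $|\nabla R|\lesssim\Gamma_V\Gamma_W$ by Lemma \ref{le:av}(a).
\end{proof}

\subsection{Definition of solutions}
Our terminology is that of \cite{CD}.

\begin{Definition}
A \emph{weak solution} on $[0,T]$ is a pair of divergence free fields in $C_w([0,T];L^2)\cap L^2(0,T;H^1)$ which satisfies \eqref{MHD} when tested against smooth, compactly supported, divergence free fields. It is \emph{regular} on an interval if its $H^s$ norm is continuous there for some $s>\frac12$.
\end{Definition}

We use two standard facts from the local theory \cite{ST}. First, a solution which is regular on $(0,T)$ belongs to $C^1((0,T);H^k)$ for every $k$. Second, it is regular on $(0,T]$ if its $H^1$ norm stays bounded as $t\to T$. Since $\frac{d}{dt}\|\nabla U\|_2^2\lesssim m^{-1}\|U\|_\infty^2\|\nabla U\|_2^2$, this is the case when $U$ is bounded on $\R^3\times(T/2,T)$.

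We also need a local statement of Serrin type.

\begin{Lemma}\label{le:serrin}
Let $(u,b)$ be a weak solution on $[0,T]$ which is regular on $(0,T)$. Let $\delta,A>0$ and $t_0\in[T/2,T)$. If $\|U(t)\|_{L^{7/2}(B(x_0,\delta))}\le A$ for $t_0<t<T$, then $U$ is bounded on $B(x_0,\delta/2)\times(T/2,T)$ by a constant independent of $x_0$.
\end{Lemma}

\begin{proof}
Let $t_0<t_1<t_2<T$. Duhamel's formula and the pointwise bounds for the gradients of the heat and Oseen kernels \cite[Chapter 11]{L} give, for $t\in[t_1,t_2]$ and with $C=C(\nu,\mu)$,
\[
|U(x,t)|\le C\|U(t_1)\|_\infty+C\int_{t_1}^t\!\int\frac{|U(y,s)|^2}{(|x-y|+\sqrt{t-s})^4}\,dy\,ds.
\]
Let $d(x)=(\delta-|x-x_0|)_+$, and let $Z<\infty$ be the supremum of $d^4|U|$ over $\R^3\times[t_1,t_2]$. Fix $x$ with $d(x)>0$. For $|x-y|>d(x)/2$ we use the energy bound. For $|x-y|\le d(x)/2$ we use $|U(y,s)|^2\le16Zd(x)^{-4}|U(y,s)|$, H\"older's inequality, and $\|(|\cdot|+\sqrt\tau)^{-4}\|_{7/5}\sim\tau^{-13/14}$. This gives
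\[
Z\le C\delta^4\|U(t_1)\|_\infty+CTE^2+CA(T-t_1)^{1/14}Z.
\]
Choose $t_1$ so close to $T$ that the last term is at most $Z/2$, and let $t_2\to T$. On $\R^3\times[T/2,t_1]$ the solution is bounded by assumption.
\end{proof}

\section{Regularity Criteria}\label{sec:reg}

\subsection{Proof of Theorem \ref{thm}}
Fix $x_0$, $r$ and a large integer $N$, and let $\delta=\frac14\lambda_N^{-\theta}$. For $j\ge0$ put
\[
d_j(x,t)=\lambda_j^\alpha(|x-x_0|-\delta)_++\lambda_j^{4\alpha}(T-\delta^4-t)_+,
\]
and for $j<0$ put $d_j=0$. The weights $\eta_j=(1+d_j)^{-L}$ satisfy
\begin{equation}\label{eta}
\eta_{j+1}\le\eta_j\le1,\qquad|\nabla\eta_j|\lesssim\lambda_j^\alpha\eta_j,\qquad|\partial_t\eta_j|\lesssim\lambda_j^{4\alpha}\eta_j.
\end{equation}
They all equal $1$ on $B(x_0,\delta)\times(T-\delta^4,T)$. Both $\eta_j$ and $\eta_j^{1/2}$ are $p$-admissible for $p\ge j$. We define
\begin{gather*}
Y_q(t)=\|\eta_qU_{>q}\|_2^2,\qquad M(t)=\sup_{q\ge0}\lambda_q^{3/2}Y_q(t),\\
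f(t)=\sum_{p=1}^N1_{\mathcal A_p}(t)\|\omega_p(t)\|_{L^\infty(B_p)}.
\end{gather*}
The proof has three steps.
\begin{enumerate}[(i)]
\item We prove the following energy estimate.
\begin{Proposition}\label{prop}
There are constants $c_1,C_1>0$ depending only on $\theta$, and $M_0$ depending only on $\theta,\nu,\mu,E$, such that for $c\le c_1$ we have
\[
M'(t)\le C_1f(t)M(t)
\]
at almost every $t\in(T/2,T)$ for which $M_0\le M(t)\le\lambda_N^{1/8}$.
\end{Proposition}
\item We deduce that $M$ never reaches $\lambda_N^{1/8}$ if $\int f\,dt\le cN$ and $N$ is large.
\item We conclude by Lemma \ref{le:serrin}.
\end{enumerate}

\medskip
\noindent{\bf Step (i):}
On compact subintervals of $[T/2,T)$, the functions $\lambda_q^{3/2}Y_q$ are uniformly Lipschitz and tend to zero as $q\to\infty$. Hence $M$ is locally Lipschitz, the supremum is attained, and for almost every $t$ we have $M'=\lambda_q^{3/2}Y_q'$ for any maximizing $q$.

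Fix such $t$ and $q$, with $M_0\le M\le\lambda_N^{1/8}$ and $M_0\ge1+E^2$. Since $M\lesssim\lambda_q^{3/2}E^2$, we can force $q$ to be as large as we wish by increasing $M_0$. We write $o(1)$ for nonnegative quantities that tend to zero as $q\to\infty$, at a rate depending only on $\theta,\nu,\mu,E$. We use the notation \eqref{Gamma} for this $q$, together with
\[
\eta=\eta_q,\qquad Y=Y_q,\qquad\Gamma=\Gamma_U,\qquad D=\|\eta\nabla U^h\|_2^2.
\]
The maximality of $q$ allows $D$ to control the low modes as well as the high ones.

\begin{Lemma}\label{le:max}
We have
\begin{gather}
\|\eta^{1/2}\Gamma\|_2+\lambda^{-3/2}\|\eta^{1/2}\Gamma\|_\infty\lesssim\lambda^{1/4}M^{1/2}=\lambda Y^{1/2}\lesssim D^{1/2},\label{max1}\\
\|\eta\nabla U\|_2+\lambda^{1/4}\|\eta U^h\|_4\lesssim D^{1/2}.\label{max2}
\end{gather}
In particular, $D\gtrsim1$.
\end{Lemma}

\begin{proof}
Since $U^h=\sum_{p\ge q}\Delta_pU^h$, Lemma \ref{le:bern} and \eqref{BS} give
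\[
\lambda\|\eta U^h\|_2+\lambda^{1/4}\|\eta U^h\|_4\lesssim D^{1/2}.
\]
Next, we claim that for $j\ge0$
\begin{equation}\label{etasum}
\eta_j^{1/2}\lesssim\sum_{i=-1}^j\lambda_{i-j}\eta_i.
\end{equation}
At a given point let $i\in[-1,j]$ be the largest index with $d_i\le1$, so that $\eta_i\gtrsim1$. If $i=j$, the claim is clear. Otherwise $d_j\ge\lambda_{j-i-1}^\alpha d_{i+1}>\lambda_{j-i-1}^\alpha$, and $\alpha L\ge2$ gives $\eta_j^{1/2}\le\lambda_{i+1-j}$. This proves \eqref{etasum}.

For all $i\ge-3$ we have $\|\eta_iU_{>i}\|_2\lesssim\lambda_i^{-3/4}M^{1/2}$; for negative $i$ this follows from $M\ge E^2$. If $-1\le i\le j$, then $U_{>j}=(I-S_j)U_{>i-1}$ and $\eta_i\le\eta_{i-1}$. So $\|\eta_iU_{>j}\|_2\lesssim\lambda_i^{-3/4}M^{1/2}$ by Lemma \ref{le:bern}. With \eqref{etasum} we obtain
\[
\|\eta_j^{1/2}U_{>j}\|_2\lesssim\lambda_j^{-3/4}M^{1/2},\qquad j\ge-3.
\]
Since $U_j=\Delta_jU_{>j-2}$, it follows that
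\[
\|\eta^{1/2}\nabla\bar U\|_2\lesssim\sum_{j=-1}^q\lambda_j\|\eta_{j-2}^{1/2}U_{>j-2}\|_2\lesssim\lambda^{1/4}M^{1/2}.
\]
The last two estimates and Lemma \ref{le:av}(c) give \eqref{max1}. They also give \eqref{max2}, because $\eta\le\eta^{1/2}$.
\end{proof}

The energy flux into the high modes will be written as $\Pi(u)$, where $\Pi$ is the linear functional
\[
\Pi(z)=\int\eta^2z^h\cdot\big(\Cm(b,b)-\Cm(u,u)\big)\,dx+\int\eta^2b^h\cdot\big(\Cm(b,z)-\Cm(z,b)\big)\,dx.
\]

\begin{Lemma}\label{le:energy}
We have $\frac12Y'+mD\le\Pi(u)+o(1)D$.
\end{Lemma}

\begin{proof}
Applying $I-S$ to \eqref{MHD}, we find
\begin{align*}
u^h_t+u\cdot\nabla u^h-b\cdot\nabla b^h+\nabla\pi^h-\nu\Delta u^h&=\Cm(b,b)-\Cm(u,u),\\
b^h_t+u\cdot\nabla b^h-b\cdot\nabla u^h-\mu\Delta b^h&=\Cm(b,u)-\Cm(u,b).
\end{align*}
Testing with $\eta^2u^h$ and $\eta^2b^h$ gives $\frac12Y'+mD\le\Pi(u)+\Phi$, where
\begin{align*}
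\Phi={}&\int\eta\,\partial_t\eta\,|U^h|^2\,dx-\frac12\int\nabla(\eta^2)\cdot\big(\nu\nabla|u^h|^2+\mu\nabla|b^h|^2\big)\,dx\\
&+\int\nabla(\eta^2)\cdot\Big(\tfrac12|U^h|^2u-(u^h\cdot b^h)b+\pi^hu^h\Big)\,dx.
\end{align*}
By \eqref{max2},
\[
\int\eta^2|U||U^h|^2\,dx\le E\|\eta U^h\|_4^2\lesssim E\lambda^{-1/2}D.
\]
For the pressure we have $\Delta_p\pi=\lambda_p^{-1}K_p*(u\cdot\nabla u-b\cdot\nabla b)$. By Lemma \ref{le:bern} and \eqref{max2},
\[
\|\eta\pi^h\|_{4/3}\lesssim\sum_{p>q}\lambda_p^{-1/4}\big\|\eta|U||\nabla U|\big\|_1\lesssim E\lambda^{-1/4}D^{1/2},
\]
and therefore $\int\eta^2|\pi^h||u^h|\,dx\lesssim E\lambda^{-1/2}D$. Using \eqref{eta} and $Y\lesssim\lambda^{-2}D$, we arrive at
\[
|\Phi|\lesssim\big(\lambda^{4\alpha-2}+(\nu+\mu)\lambda^{\alpha-1}+E\lambda^{\alpha-\frac12}\big)D.
\]
This is $o(1)D$, since $\alpha<\frac12$.
\end{proof}

We have two bounds for $\Pi$. The second one will be applied to the high shells that are not active.

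\begin{Lemma}\label{le:flux}
Let $z\in H^3$ be divergence free. Then
\begin{equation}\label{F1}
|\Pi(z)|\lesssim\lambda^{-2}\int\eta^2\Gamma_z\Gamma^2\,dx.
\end{equation}
If $z=\nabla\times\psi$, where $\psi\in H^4$ and $\hat\psi=0$ for $|\xi|\le4\lambda$, then also
\begin{equation}\label{F2}
|\Pi(z)|\lesssim\int\eta^2\av\psi\,\Gamma\,\big(\Gamma+\av{\nabla U^h}\big)\,dx.
\end{equation}
\end{Lemma}

\begin{proof}
Lemmas \ref{le:comm} and \ref{le:av}(d) give, for divergence free $V,W,Z$,
\[
\int\eta^2|Z^h||\Cm(V,W)|\,dx\lesssim\lambda^{-2}\int\eta^2\Gamma_Z\Gamma_V\Gamma_W\,dx.
\]
This proves \eqref{F1}. In the setting of \eqref{F2} we have $z^h=z$, $\bar z=0$ and $S(z\times\bar b)=0$. Hence
\[
\Cm(b,z)-\Cm(z,b)=-z\cdot\nabla\bar b-S\nabla\times(z\times b^h),
\]
and we can write
\[
\Pi(z)=\int z\cdot F\,dx-\int\eta^2b^h\cdot S\nabla\times(z\times b^h)\,dx,
\]
where $F_i=\eta^2\big(\Cm(b,b)_i-\Cm(u,u)_i-b^h\cdot\partial_i\bar b\big)$. By Lemmas \ref{le:comm} and \ref{le:av}(b),
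\[
|\nabla F|\lesssim\eta^2\big(|\nabla U^h|+\lambda|U^h|+\Gamma\big)\Gamma.
\]
So the first integral, which equals $\int\psi\cdot\nabla\times F\,dx$, obeys \eqref{F2} by Lemma \ref{le:av}(d). Each component of $z\times b^h$ is a sum of terms of the form $\pm(\partial(\psi b^h)-\psi\,\partial b^h)$. By Lemma \ref{le:av}(b),
\[
|S\nabla\times(z\times b^h)|\lesssim\lambda\av\psi\big(\lambda\av{b^h}+\av{\nabla b^h}\big).
\]
Another application of Lemma \ref{le:av}(d) bounds the second integral.
\end{proof}

\begin{Lemma}\label{le:main}
For large $q$ we have $|\Pi(u)|\lesssim f(t)Y+(cm+o(1))D$.
\end{Lemma}

\begin{proof}
Suppose first that $q>N/2$. Then $M\le\lambda_N^{1/8}\le\lambda^{1/4}$, and \eqref{F1}, \eqref{max1} give
\[
|\Pi(u)|\lesssim\lambda^{-2}\|\eta^{1/2}\Gamma\|_\infty\|\eta^{1/2}\Gamma\|_2^2\lesssim\lambda^{-1/4}M^{1/2}D\le\lambda^{-1/8}D.
\]

From now on let $q\le N/2$, so that $\gamma q\le N$. We may assume $\gamma q\ge q+3$. Let $\psi_p=(-\Delta)^{-1}\omega_p$, so that $u_p=\nabla\times\psi_p$, and let
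\[
\mathcal P=\{p:\ q+3\le p\le\gamma q,\ t\notin\mathcal A_p\}.
\]
We decompose
\[
u=v+\nabla\times\psi+\nabla\times\tilde\psi,\qquad v=\sum_{p\le\gamma q,\ p\notin\mathcal P}u_p,\quad\psi=\sum_{p\in\mathcal P}\psi_p,\quad\tilde\psi=\sum_{p>\gamma q}\psi_p.
\]
We apply \eqref{F1} to $v$, and \eqref{F2} to the other two parts. By Plancherel's theorem and Lemma \ref{le:av}(c),
\begin{equation}\label{crude}
\|\Gamma\|_2\lesssim\lambda E,\qquad\|\Gamma\|_\infty+\|\Gamma_v\|_\infty+\lambda^2\|\av\psi\|_\infty\lesssim\lambda^{5/2}E.
\end{equation}

\emph{The shells above $\gamma q$.} Since $\psi_p=\lambda_p^{-2}K_p*\nabla u$, Lemma \ref{le:bern} and \eqref{max2} give $\|\eta\tilde\psi\|_2\lesssim\lambda^{-2\gamma}D^{1/2}$. As $\gamma>\frac54$, we get
\[
|\Pi(\nabla\times\tilde\psi)|\lesssim\|\Gamma\|_\infty\|\eta\tilde\psi\|_2D^{1/2}\lesssim E\lambda^{\frac52-2\gamma}D=o(1)D.
\]

\emph{The region far from $(x_0,T)$.} Let $G=B(x_0,\frac12\lambda^{-\gamma\theta})$ if $T-t<\lambda^{-4\gamma\theta}$, and let $G=\emptyset$ otherwise. Since $\delta\le\frac14\lambda^{-\gamma\theta}$, outside $G$ we have $d_q\gtrsim\lambda^{\alpha-\gamma\theta}$. By \eqref{param}, $\eta\lesssim\lambda^{-2}$ there. Using \eqref{crude} and $D\gtrsim1$, we obtain
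\[
\int_{G^c}\eta^2\big(\lambda^{-2}\Gamma_v+\av\psi\big)\Gamma\big(\Gamma+\av{\nabla U^h}\big)\,dx\lesssim\lambda^{-2}\cdot\lambda^{1/2}E\cdot\lambda E\cdot D^{1/2}=o(1)D.
\]

\emph{The region near $(x_0,T)$.} It remains to prove that
\begin{equation}\label{claim}
\Gamma_v\lesssim f(t)+(cm+o(1))\lambda^2\quad\text{and}\quad\av\psi\lesssim cm+o(1)\qquad\text{on }G.
\end{equation}
Indeed, $\|\eta\Gamma\|_2^2\lesssim\lambda^2Y\lesssim D$ and $\|\eta\av{\nabla U^h}\|_2^2\lesssim D$. So \eqref{claim} bounds the integrals over $G$ in \eqref{F1} and \eqref{F2} by a multiple of $fY+(cm+o(1))D$.

Assume that $G\ne\emptyset$, and let $q/2<p\le\gamma q$. Then $T-t<\lambda_p^{-4\theta}$, and hence
\begin{equation}\label{quiet}
\|u_p\|_{L^r(B_p)}\le\frac{cm\,\lambda_p^{1-3/r}}{\sqrt{\min\{r,p\}}}\qquad\text{if }t\notin\mathcal A_p.
\end{equation}
The values of $u_p$ and $\omega_p$ outside $B_p$ are negligible, in the sense that
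\begin{equation}\label{tail}
\av{K_p*(1_{B_p^c}\,g)}\lesssim E\lambda^{-3}\quad\text{on }G,\qquad g\in\{u_p,\omega_p\}.
\end{equation}
To see this, note that $\|g\|_\infty\lesssim E\lambda^5$. Points within distance $\frac14\lambda^{-\gamma\theta}$ of $G$ are at distance at least $\frac14\lambda_p^{-\theta}$ from $B_p^c$. At such points the convolution is $\lesssim\lambda^{-8}\|g\|_\infty$, by the rapid decay of $K$. Elsewhere it is $\lesssim\|g\|_\infty$, and the integral of $\zeta$ over $|x|>\frac14\lambda^{-\gamma\theta}$ is $\lesssim\lambda^{-L}\le\lambda^{-16}$. This gives \eqref{tail}.

Consider $\Gamma_v$. The shells $p\le q/2$ contribute at most a multiple of $E\lambda^{5/4}=o(1)\lambda^2$. For the other shells, note that $Su_p=u_p$ if $p\le q-1$ and $Su_p=0$ if $p\ge q+2$. Thus, up to a factor in $[0,1]$, each of $\nabla Su_p$ and $\lambda(I-S)u_p$ can be written both as $K_p*\omega_p$ and as $\lambda_pK_p*u_p$. By \eqref{tail} and Young's inequality,
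\[
\Gamma_{u_p}\lesssim\min\big\{\|\omega_p\|_{L^\infty(B_p)},\ \lambda_p^{1+\frac3r}\|u_p\|_{L^r(B_p)}\big\}+E\lambda^{-2}\qquad\text{on }G.
\]
If $t\in\mathcal A_p$ we use the first entry of the minimum, and these terms add up to at most $f(t)$. If $t\notin\mathcal A_p$ and $p$ occurs in $v$, then $p\le q+2$, and the second entry is at most $cm\lambda_p^2$ by \eqref{quiet}. Summing in $p$ gives the first half of \eqref{claim}.

Finally, for $p\in\mathcal P$ write $\psi_p=\lambda_p^{-1}K_p*u_p$ with $\hat K$ supported in $\frac12\le|\xi|\le4$, and let $\phi_p=\lambda_p^{-1}K_p*(1_{B_p}u_p)$. By \eqref{tail}, $\av{\psi-\sum_{\mathcal P}\phi_p}=o(1)$ on $G$. By \eqref{quiet},
\[
\|\phi_p\|_r\lesssim cm\,\lambda_p^{-3/r}\min\{r,q\}^{-1/2}.
\]
Fix a Schwartz function $\beta$ such that $|\beta|\ge1$ on the unit ball and $\hat\beta$ is supported in the unit ball. For any $y\in\R^3$, the Fourier transform of $\beta(\lambda(\cdot-y))\phi_p$ is supported in $\frac38\lambda_p\le|\xi|\le5\lambda_p$. These annuli have bounded overlap, so Plancherel's theorem and H\"older's inequality give
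\begin{equation}\label{square}
\begin{split}
\lambda^3\int_{B(y,1/\lambda)}\Big|\sum_{p\in\mathcal P}\phi_p\Big|^2dx
&\lesssim\lambda^3\sum_{p\in\mathcal P}\|\beta(\lambda(\cdot-y))\phi_p\|_2^2\lesssim\sum_{p\in\mathcal P}\lambda^{6/r}\|\phi_p\|_r^2\\
&\lesssim\frac{c^2m^2}{\min\{r,q\}}\sum_{j=1}^q2^{-6j/r}\lesssim c^2m^2.
\end{split}
\end{equation}
The constants do not depend on $r$ or $y$. Hence $\av{\sum_{\mathcal P}\phi_p}\lesssim cm$ everywhere, which completes the proof of \eqref{claim}.
\end{proof}

Lemmas \ref{le:energy} and \ref{le:main} show that, with $C=C(\theta)$,
\[
\tfrac12Y'+mD\le CfY+(Ccm+o(1))D.
\]
Let $c_1=1/(2C)$, and take $M_0$ so large that the $o(1)$ term is at most $m/2$. Then $Y'\le2CfY$. Multiplying by $\lambda^{3/2}$ proves Proposition \ref{prop}.

\medskip
\noindent{\bf Step (ii):}
We now fix
\[
c=\min\Big\{c_1,\frac{\ln2}{16C_1}\Big\}.
\]

\begin{Proposition}\label{prop2}
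There is $N_0$, depending on the solution but not on $x_0$ or $r$, with the following property. If $N\ge N_0$ and $\int_{T/2}^Tf\,dt\le cN$, then
\[
\|U(t)\|_{L^{7/2}(B(x_0,\delta))}\lesssim\lambda_N^{1/16},\qquad T-\delta^4<t<T.
\]
\end{Proposition}

\begin{proof}
Let $M_1$ be the larger of $M_0$ and $\sup_q\lambda_q^{3/2}\|U_{>q}(T/2)\|_2^2$, so that $M(T/2)\le M_1$. Choose $N_0$ such that $\lambda_N^{1/16}>M_1$ and $\delta^4<T/2$ for $N\ge N_0$.

Suppose that $M$ first reaches $\lambda_N^{1/8}$ at a time $t_2<T$. Let $t_1$ be the last time before $t_2$ at which $M=M_1$. Proposition \ref{prop} applies on $(t_1,t_2)$, and Gr\"onwall's inequality gives
\[
\lambda_N^{1/8}\le M_1e^{C_1cN}\le M_1\lambda_N^{1/16}.
\]
This is a contradiction, so $M<\lambda_N^{1/8}$ on $[T/2,T)$. Also $E^2\le M_1<\lambda_N^{1/8}$. For $t>T-\delta^4$ and $j\ge-1$, Lemma \ref{le:bern} now gives
\[
\|U_j\|_{L^{7/2}(B(x_0,\delta))}\le\|\eta_{j-2}\Delta_jU_{>j-2}\|_{7/2}\lesssim\lambda_j^{\frac9{14}-\frac34}\lambda_N^{1/16},
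\]
which is summable in $j$.
\end{proof}

\noindent{\bf Step (iii):}
If \eqref{criterion} holds at $x_0$, then the hypothesis of Proposition \ref{prop2} is satisfied for some $N\ge N_0$. By Lemma \ref{le:serrin}, the point $(x_0,T)$ is regular.

Suppose now that \eqref{criterion} holds at every point. By compactness, $U$ is bounded on $B(0,R)\times(T/2,T)$ for each $R$. Each $\omega_q(t)$ vanishes at spatial infinity and is bounded by a multiple of $\lambda_q^{5/2}E$. By dominated convergence,
\[
\sum_{q=1}^{N_0}\int_{T/2}^T\|\omega_q\|_{L^\infty(B(x_0,1))}\,dt\to0\qquad\text{as }|x_0|\to\infty.
\]
So Proposition \ref{prop2} applies with the same $N=N_0$ to all $x_0$ outside some ball. Lemma \ref{le:serrin} then gives a bound which is uniform in these $x_0$. Therefore $U$ is bounded on $\R^3\times(T/2,T)$, and the solution is regular on $(0,T]$. \qed

\subsection{Proof of Theorem \ref{thm:NSE}}
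Let $b\equiv0$. Put $d(x)=\min\{1,\operatorname{dist}(x,\mathcal O^c)\}$, with $d\equiv1$ if $\mathcal O=\R^3$, and define
\[
\Theta(t)=\sup_{q\ge0}\ \sup_{x\in\R^3}d(x)^5\lambda_q^{-1/2}|\omega_q(x,t)|.
\]
This function is continuous on $[T/2,T)$, and the supremum is attained. It controls a local $C^{1/2}$ norm of $u$.

\begin{Lemma}\label{le:holder}
For $x\in\mathcal O$, $y\in B(x,d(x)/2)$ and $p\ge-1$,
\[
\lambda_p|u_p(y,t)|+|\nabla u_p(y,t)|\lesssim(\Theta(t)+E)\,d(x)^{-5}\lambda_p^{1/2}.
\]
\end{Lemma}

\begin{proof}
For $p=-1$ this is Bernstein's inequality. For $p\ge0$ we use \eqref{BS}. On $B(y,d(x)/4)$ we have $d\ge d(x)/4$, and so $|\omega_p|\lesssim\Theta\,d(x)^{-5}\lambda_p^{1/2}$. Outside this ball we use $\|\omega_p\|_\infty\lesssim E\lambda_p^{5/2}$ and $\int_{|z|>d(x)/4}|K_p|\,dz\lesssim(\lambda_pd(x))^{-2}$.
\end{proof}

In particular $|u(x,t)|\lesssim(\Theta(t)+E)d(x)^{-5}$. Thus both conclusions of Theorem \ref{thm:NSE} hold if $\Theta$ is bounded on $[T/2,T)$. We show that otherwise some particle stays in an active eddy for a fixed fraction of its turnover time.

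\begin{Proposition}\label{prop3}
There are absolute constants $c_2,c_3>0$ such that the following holds. If $\Theta$ is unbounded on $[T/2,T)$, then for every $\varepsilon>0$ there exist $q>1/\varepsilon$, a number $\Omega\ge c_2\nu\lambda_q^2$, an interval $J\subset(T-\varepsilon,T)$ of length $c_3/\Omega$, and a particle path $\xi(t)=X(a_*,t)$ such that
\begin{equation}\label{event}
\xi(t)\in\mathcal O\quad\text{and}\quad|\omega_q(\xi(t),t)|\ge\Omega/2\qquad\text{for all }t\in J.
\end{equation}
If $\mathcal O=\R^3$, then moreover, for all $t\in J$ and $y,z\in\R^3$,
\begin{equation}\label{holder}
|u(y,t)-u(z,t)|\lesssim\Omega\lambda_q^{-1/2}|y-z|^{1/2}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $t_*$ be the first time at which $\Theta$ reaches a large value $\Theta_*\ge E$, and let the supremum be attained at $(q,x_*)$. Write $\lambda=\lambda_q$, $d_*=d(x_*)$ and
\[
\Omega=|\omega_q(x_*,t_*)|=\Theta_*d_*^{-5}\lambda^{1/2}\ge E.
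\]
Bernstein's inequality gives $\Omega\lesssim E\lambda^{5/2}$, that is, $\lambda^2d_*^5\gtrsim\Theta_*/E$. Thus $t_*\to T$ and $\lambda\to\infty$ as $\Theta_*\to\infty$, and we may assume $d_*\ge\lambda^{-2/5}$.

By Lemma \ref{le:holder}, on $B(x_*,d_*/2)\times[T/2,t_*]$ we have
\[
\lambda_p|u_p|+|\nabla u_p|\lesssim\Omega(\lambda_p/\lambda)^{1/2},\qquad p\ge-1.
\]
Summing in $p$, we obtain \eqref{holder} on this set. If $\mathcal O=\R^3$, both estimates hold on $\R^3\times[T/2,t_*]$. On $B(x_*,d_*/2)\times[T/2,t_*]$ we also have
\[
|u|\le|u_{\le q}|+|u_{>q}|\lesssim E\lambda^{3/2}+\Omega\lambda^{-1}\lesssim E\lambda^{3/2}.
\]

Let $\xi$ be the particle path with $\xi(t_*)=x_*$. Let $\tau=\ell/(\nu\lambda^2)$, where $\ell\ge1$ is an absolute constant chosen below. Then
\[
E\lambda^{3/2}\tau/d_*\le\ell E\nu^{-1}\lambda^{-1/10}\to0.
\]
So for large $\Theta_*$ we have $t_*-\tau>T/2$, and $\xi(t)\in B(x_*,d_*/4)$ for $t\in[t_*-\tau,t_*]$. For these $t$ we set
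\[
v(y,t)=u(\xi(t)+y,t)-u(\xi(t),t),\qquad w(y,t)=\omega_q(\xi(t)+y,t).
\]
Then $w=\nabla\times\Delta_qv$. Since $\xi'=u(\xi,t)$, the NSE give
\begin{equation}\label{frame}
w_t-\nu\Delta w=-\nabla\times\Delta_q\nabla\cdot(v\otimes v).
\end{equation}

For $|y|\le d_*/4$ we have $|v|\lesssim\Omega\lambda^{-1}(\lambda|y|)^{1/2}$ by \eqref{holder}. For other $y$ we use $\|u\|_2\le E$ and $|u(\xi(t),t)|\lesssim E\lambda^{3/2}$. Since $\lambda d_*\ge\lambda^{3/5}$ and $E\le\Omega$, we get
\begin{equation}\label{vL2}
\int\frac{\lambda^3|v(y,t)|^2}{(1+\lambda|y|)^{20}}\,dy\lesssim\Omega^2\lambda^{-2}+E^2\lambda^3(\lambda d_*)^{-17}\lesssim\Omega^2\lambda^{-2}.
\end{equation}
The frequencies of $\Delta_q$ are at least $\frac34\lambda$. Hence, for $s\ge0$ and $0\le j\le3$, the kernel of $\nabla^je^{\nu s\Delta}\Delta_q$ is bounded by a multiple of
\[
e^{-\nu\lambda^2s/2}\lambda^{3+j}(1+\lambda|y|)^{-20}.
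\]
We apply Duhamel's formula to \eqref{frame} on $[t_*-\tau,t_*]$ and evaluate at $y=0$. By \eqref{vL2} and the Cauchy-Schwarz inequality,
\[
\Omega=|w(0,t_*)|\le Ce^{-\ell/2}\Omega+C\frac{\Omega^2}{\nu\lambda^2},
\]
where $C$ is absolute and independent of $\ell$. Choose $\ell$ so that $Ce^{-\ell/2}\le\frac12$. Then $\Omega\ge c_2\nu\lambda^2$ with $c_2=1/(2C)$.

Using \eqref{frame}, \eqref{vL2} and the kernel bound with $s=0$, we now find
\[
|w_t(0,t)|\lesssim\nu\lambda^2\Omega+\Omega^2\lesssim\Omega^2,\qquad t\in[t_*-\tau,t_*].
\]
If $c_3\le c_2$ is a sufficiently small absolute constant, then $J=[t_*-c_3/\Omega,t_*]$ is contained in $[t_*-\tau,t_*]$, and $|w(0,t)|\ge\Omega/2$ on $J$. Taking $\Theta_*$ large completes the proof.
\end{proof}

Let $c_0\le\frac12\min\{c_2,c_3\}$. If $\Theta$ were unbounded, then \eqref{event} would give $(\xi(t),t)\in A_q$ for $t\in J$, and hence
\[
\int_J\big(1_{A_q}|\omega_q|\big)(X(a_*,t),t)\,dt\ge\frac{c_3}2\ge c_0
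\]
for arbitrarily large $q$. This contradicts \eqref{criterionNSE}. So $\Theta$ is bounded, and Theorem \ref{thm:NSE} is proved. \qed

\subsection{Alternative versions of the criteria}
It remains to prove Theorem \ref{thm:compare}.

\medskip
\noindent{\bf Case (1).}
If $t\in\mathcal A_q$, then $\lambda_q^{-1+3/r}\|u_q(t)\|_r\ge cm/\sqrt r=c_rm$, and so $q\le Q_r(t)$. Therefore, for every $x_0$,
\[
\limsup_{q\to\infty}\int_{\mathcal A_q}\|\omega_q\|_{L^\infty(B_q)}\,dt\le c_r<c.
\]
This implies \eqref{criterion}.

\medskip
\noindent{\bf Cases (2) and (3).}
In case (2), condition \eqref{criterion} follows from the inclusion $\mathcal A_q\subset(T-\lambda_q^{-4\theta},T)$. In case (3) we take $r=\infty$, and then $\mathcal A_q$ is empty for all large $q$.

\medskip
\noindent{\bf Case (4).}
Suppose that $u$ is not regular on $(0,T]$. Then Proposition \ref{prop3} applies with $\mathcal O=\R^3$ and any $\varepsilon>0$. Let $t_*$ be the right endpoint of $J$, and set
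\[
\sigma(a,t)=1+\lambda_q|X(a,t)-\xi(t)|.
\]
By \eqref{holder}, $|\partial_t\sigma|\lesssim\Omega\sigma$ on $J$. Since $|J|=c_3/\Omega$, we have $\sigma(a,t)\sim\sigma(a,t_*)$ for $t\in J$. The flow preserves volume, so \eqref{event} and the decay of the kernel of $\Delta_q$ give
\[
\frac\Omega2\le|\omega_q(\xi(t),t)|\lesssim\int\lambda_q^3\,\sigma(a,t_*)^{-4}|\omega(X(a,t),t)|\,da,\qquad t\in J.
\]
Moreover, $\int\lambda_q^3\sigma(a,t_*)^{-4}\,da\sim1$. Integrating over $J$, we obtain
\[
\sup_{a\in\R^3}\int_{T-\varepsilon}^T|\omega(X(a,t),t)|\,dt\ge c_4
\]
with an absolute constant $c_4>0$. As $\varepsilon$ is arbitrary, this contradicts (4) once we fix $c_0=\min\{c_2/2,\,c_3/2,\,c_4\}$. \qed

\end{document}
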